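# Steady growth of self-written fibers in photopolymerizable resins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the threshold model of self-writing in a photopolymerizable resin has exact (2+1)-dimensional solutions in which a uniform fiber of finite radius grows into unexposed resin at a constant speed, fed only by its own guided modes. In normalized units, such growth is possible at every speed $v$ with a power not exceeding $C(1+v)$, and it always requires a power of at least $\max(\pi,c\sqrt v)$.

---

A light beam that raises the refractive index of a medium can become trapped in the channel it creates. If the index change is permanent, the channel survives as a *self-written waveguide* [1,2]. In liquid resins such waveguides grow as long fibers of nearly constant diameter [3,4].

Shoji, Kawata, Sukhorukov, and Kivshar [5] attributed the constant diameter to an intensity threshold of polymerization. For the (1+1)-dimensional geometry they simulated the growth and found stationary step-index solutions, which resemble the solitons of a threshold nonlinearity [6]. A stationary solution, however, describes a waveguide that is already present. The other analytical solutions known to us are self-similar ones for media without a threshold, where the width changes during the exposure [7,8]. This leaves the basic question open: can the threshold model *create* a uniform waveguide of unlimited length from unexposed resin?

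In this Letter we prove that it can, in the (2+1)-dimensional geometry of the experiments. We construct exact growing solutions for every speed and bound the power needed to sustain them. The argument uses no small parameter and no numerical input.

The model of Ref. [5] is
$$
i\partial_zE+D\nabla^2E+\nu E=0,\qquad 
\partial_\tau\Delta n=A\Big(1-\frac{\Delta n}{\Delta n_s}\Big)\big(|E|^2-I_{\rm th}\big)_+ ,\tag{1}
$$
where $\nabla$ acts in the transverse plane, $x_+=\max(x,0)$, and $\nu=\nu_s\Delta n/\Delta n_s$. We measure $z$, the radius $r$, the intensity, and $\tau$ in units of $1/\nu_s$, $\sqrt{D/\nu_s}$, $I_{\rm th}$, and $\Delta n_s/(AI_{\rm th})$, respectively. For growth at a speed $v>0$ we set $E=u^*(r,s)$ and $\Delta n/\Delta n_s=N(r,s)$, where $s=v\tau-z$ increases from the tip towards the source. Then
$$
i\partial_su=\mathcal H(s)u,\qquad \mathcal H(s)=-\nabla^2-N(r,s),\tag{2}
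$$
$$
v\,\partial_sN=(1-N)(|u|^2-1)_+ .\tag{3}
$$
All functions are axially symmetric. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$, $W^p$ for the $L^2$ Sobolev space of order $p$, and $P=\|u\|^2$ for the conserved power.

The final index profile is $N_\infty(r)=\lim_{s\to\infty}N(r,s)$. Its guided modes are the normalized real eigenfunctions $\phi_j$ of $\mathcal H_\infty=-\nabla^2-N_\infty$ with eigenvalues $-\beta_j<0$, and $\Pi$ is the projection onto them. A solution of Eqs. (2) and (3) on the whole $s$ axis will be called a *front* if

(i) $u(s)$ is bounded in $W^{9/8}$, so that the field is bounded and continuous;

(ii) $N\not\equiv0$, but $N=0$ for $s\le0$ and for $r\ge R$, with some finite $R$;

(iii) $\|u(s)-\Pi u(s)\|\to0$ as $s\to+\infty$.

By (ii), a front solves Eq. (1) for $z,\tau\ge0$ with initially unexposed resin and the constant-power input $u^*(r,v\tau)$. It leaves the same profile $N_\infty$ at every $z$. Condition (iii) says that all the light reaches the tip through the fiber itself. It distinguishes self-writing from writing with a moving external focus.

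**Theorem.** *There are absolute constants $c,C>0$ with the following properties.*

*(a) For every $v>0$ there is a front of speed $v$ with $P\le C(1+v)$.*

*(b) Every front has $P\ge\max(\pi,c\sqrt v)$.*

*(c) In every front the modal powers $|\langle\phi_j,u(s)\rangle|^2$ tend to limits $P_j$ with $\sum_jP_j=P$. The fiber is fully polymerized, $N_\infty(r)=1$, wherever $\sum_jP_j\phi_j^2(r)>1$.*

The proof rests on irreversibility: in the variable $s$ the index can only increase. We first derive three estimates, (A)–(C). We then solve the problem on a finite interval and let its length diverge, as is done for flame fronts [9]. The constants $c$ and $C$ may change from line to line.

Call $N$ *admissible* if $0\le N\le1$, $N=0$ for $r>R$, and $N$ is nondecreasing and uniformly Lipschitz in $s$. Put $\mu(s)=\int_0^\infty N\,dr$. We use the standard inequalities
$$
r|f(r)|^2\le\pi^{-1}\|f\|\,\|\nabla f\|,\qquad |f(r)|^2\le\pi^{-1}\|f\|\,\|\nabla^2f\| .\tag{4}
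$$
The first follows by integrating $\partial_r|f|^2$ from $r$ to infinity. The second follows from the Fourier bound $|f|\le(4\pi\lambda)^{-1/2}\|(\lambda-\nabla^2)f\|$ by optimizing over $\lambda$. For a solution $w$ of the linear Eq. (2), and real $-\lambda$ outside the spectrum,
$$
\frac{d}{ds}\langle w,\mathcal Hw\rangle=-\int N_s|w|^2d^2r,\qquad
\frac{d}{ds}\langle w,(\mathcal H+\lambda)^{-1}w\rangle=\int N_s\,|(\mathcal H+\lambda)^{-1}w|^2d^2r ,\tag{5}
$$
where $N_s=\partial_sN\ge0$.

Our first estimate shows that the field stays regular over any distance.

**(A)** *Let $N$ be admissible with $\mu(s)\le\mu$, and let $w$ solve Eq. (2) with $\|w(s_0)\|_{W^2}\le1$ at some $s_0$. Then, for all $s$, $\|\nabla w\|\le C(1+\mu)$, and $\|w\|_{W^{9/8}}$ is bounded by a function of $\mu$ alone.*

To see this, put $Q=\mathcal H+2\ge1-\nabla^2$ and $e=\langle w,Qw\rangle$. Equations (4) and (5) give $|e'|\le2\mu'\sqrt e$, so $\sqrt e\le C+\mu$.

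Next, for $\lambda\ge1$, put $y=Q(Q+\lambda)^{-1}w$ and $e_\lambda=\langle w,Qy\rangle$. Since $Q^2(Q+\lambda)^{-1}=Q-\lambda+\lambda^2(Q+\lambda)^{-1}$, Eq. (5) yields
$$
e_\lambda'=-\int N_s\big(|w|^2-|w-y|^2\big)\,d^2r .
$$
We have $\|y\|^2\le e/\lambda$ and $\|\nabla y\|^2\le e$. Hence Eq. (4) gives $|e_\lambda'|\le C\mu'\lambda^{-1/4}e$. As $e_\lambda(s_0)\le C/\lambda$, it follows that $e_\lambda\le C(1+\mu)^3\lambda^{-1/4}$. The integral $\int_1^\infty\lambda^{-7/8}e_\lambda\,d\lambda$ is therefore bounded, and it dominates $c\langle w,Q^{9/8}w\rangle$. By interpolation between $L^2$ and $W^2$, this form is equivalent to $\|w\|^2_{W^{9/8}}$, which proves (A).

The second estimate bounds the exposure dose. It holds even when light stays trapped over an arbitrarily long distance, and it is what keeps the fiber narrow.

**(B)** *There are absolute constants $c_0,C_0>0$ with the following property. Let $N$ be admissible, $V=N(\cdot,s_2)$, and $\mu=\mu(s_2)$. Let $u$ solve Eq. (2) with $\|u\|^2\le P$, and put $k(r)=c_0\sqrt{P+r^2}/P$. If $k(r)^2\ge C_0\sup V$, then for any $s_1<s_2$*
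$$
\int_{s_1}^{s_2}(|u(r,s)|^2-1)_+\,ds\le Ce^{C\mu/k(r)}\frac{P^2}{P+r^2}.\tag{6}
$$

For the proof, replace $N$ by zero outside $[s_1,s_2]$ and continue $u$ accordingly. Then $F=Nu$ has compact support, and the total variation of $N(r,\cdot)$ is at most $2V(r)$.

Fix any $k>0$ with $k^2\ge C_0\sup V$, where $C_0\ge1$. Let a tilde denote the unitary Fourier transform in $s$, with kernel $e^{i\omega s}$. Split $u=u_l+u_h$, where $\tilde u_l=\eta(\omega/k^2)\tilde u$. Here $\eta$ is smooth, $0\le\eta\le1$, $\eta=1$ on $[-1,1]$, and $\eta=0$ outside $[-2,2]$. The subscripts $l$ and $h$ denote the same filters for other functions.

We have $\|u_l\|\le C\sqrt P$, and the equation $\nabla^2u_l=-i\partial_su_l-F_l$ gives $\|\nabla^2u_l\|\le Ck^2\sqrt P$. By Eq. (4),
$$
|u_l|^2\le CP\min(k^2,k/r).\tag{7}
$$

For $u_h$ we prove a local smoothing estimate, in the spirit of Ref. [10]. The free waves that coincide with $u$ for $s>s_2$ and $s<s_1$ have transforms $b^\pm(\omega)J_0(\kappa r)$, supported on $\omega=\kappa^2>0$, with $\int|b^\pm|^2d\omega\le P/2$. Duhamel's formula reads
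$$
\tilde u=b^-J_0+(-\nabla^2-\omega-i0)^{-1}\tilde F .
$$
With respect to $r'dr'$, the kernel of this resolvent is $\frac{i\pi}{2}J_0(\kappa r_{\min})H_0^{(1)}(\kappa r_{\max})$ for $\omega=\kappa^2$. For $\omega=-\kappa^2$ it is $I_0(\kappa r_{\min})K_0(\kappa r_{\max})$. Comparison with the advanced formula gives $b^+-b^-=i\pi\int_0^\infty J_0(\kappa r')\tilde F\,r'dr'$. Thus, for $\omega=\kappa^2$,
$$
\tilde u=b^-J_0(\kappa r)+\frac{b^+-b^-}{2}H_0^{(1)}(\kappa r)
+\frac{i\pi}{2}\int_r^\infty\!\big[J_0(\kappa r)H_0^{(1)}(\kappa r')-H_0^{(1)}(\kappa r)J_0(\kappa r')\big]\tilde F\,r'dr' .\tag{8}
$$

Define $X(r)=\sqrt r\,\|u_h(r,\cdot)\|_{L^2(ds)}$ and $S(r)=\sqrt r\,\|F_h(r,\cdot)\|_{L^2(ds)}$. Recall that $|J_0(x)|\le|H_0^{(1)}(x)|\le Cx^{-1/2}$, and that $I_0(x)K_0(x')\le Ce^{x-x'}/\sqrt{xx'}$ for $x\le x'$. Only $\kappa\ge k$ contributes to $u_h$, so
$$
X(r)\le C\sqrt{P/k}+\frac Ck\int_r^\infty S\,dr'+\frac Ck\int_0^re^{-k(r-r')}S\,dr' .\tag{9}
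$$
In particular $X$ is bounded, because $S$ is integrable.

To estimate $S$, let $\zeta(t)$ be the convolution kernel of the low-pass filter and write
$$
F_h=(Nu_h)_h+N(u_h)_l+\int\zeta(t)\,[N(s)-N(s-t)]\,u_l(s-t)\,dt .
$$
The bound on the total variation gives $\int|N(s)-N(s-t)|^2ds\le2V^2|t|$. Also $\int|\zeta||t|^{1/2}dt=C/k$. Together with Eq. (7), this yields
$$
S\le CVY,\qquad Y=X+\sqrt{P/k}.\tag{10}
$$

Now put $\rho(r)=\exp(C_1k^{-1}\int_r^\infty V\,dr')$ and $Z=\sup Y/\rho$. If $C_0\ge2C_1$, then $\rho(r')\le\rho(r)e^{k(r-r')/2}$ for $r'<r$. Equations (9) and (10) therefore give
$$
Z\le C\sqrt{P/k}+\big(C/C_1+2C/C_0\big)Z ,
$$
with $C$ independent of $C_0$ and $C_1$. Taking $C_1=4C$ and $C_0\ge8C$, we obtain $Y\le Ce^{C\mu/k}\sqrt{P/k}$.

Near the axis we return to Duhamel's formula. There we use $|J_0|\le1$ and the bound $C(kr')^{-1/2}$, which holds for both kernels. This gives $\|u_h(r,\cdot)\|_{L^2(ds)}\le C\sqrt P+Ck^{-1/2}\int S\,dr'$. The two bounds combine into
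$$
\int|u_h(r,s)|^2ds\le Ce^{C\mu/k}\frac{P}{1+kr}.
$$
Finally, at a given radius choose $k=k(r)$. For small enough $c_0$, Eq. (7) gives $|u_l|\le1/2$ at this radius. Then $(|u|^2-1)_+\le4|u_h|^2$, and Eq. (6) follows.

The third estimate says that a strong enough beam writes an appreciable index change near the axis. Let $g=(4\pi)^{-1/2}e^{-r^2/8}$, so that $\|g\|=1$ and $\|\nabla g\|^2=1/4$. Define $m=\int N(r,0)g^2\,d^2r$.

**(C)** *There is an absolute constant $B$ with the following property. Let $N$ be admissible, and let $w$ solve Eq. (2) with $\|w\|\le3/2$ and $\langle g,w(0)\rangle\ge1/4$. If $a^2\ge B(1+v)$, and Eq. (3) holds with $u=aw$ for $r\le B$ and $-1\le s\le0$, then $m>1/2$.*

Indeed, Eq. (3) implies $(1-N)|u|^2\le vN_s+1$, so
$$
\int_{-1}^0(1-N)|w|^2ds\le1/B\qquad(r\le B).\tag{11}
$$
Suppose that there are counterexamples $(w_j,N_j)$ with $B\to\infty$. The $w_j$ are uniformly Lipschitz in $s$ with values in $W^{-2}$. Along a subsequence, $w_j(s)$ therefore converges weakly to some $w(s)$ for each $s\in[-1,0]$, and $w(0)\ne0$. We may also assume that $1-N_j(\cdot,0)$ has a weak-$*$ limit $q\ge0$, for which $\int qg^2d^2r\ge1/2$. By Eq. (11), $(1-N_j)w_j\to0$ locally in $L^2$. Hence $e^{-is}w$ is a free wave.

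For $h\in C_c^\infty(-1,0)$, Eq. (2) shows that the averages $\int hw_j\,ds$ are bounded in $W^2$. They therefore converge locally uniformly. Since $1-N_j(r,0)\le1-N_j(r,s)$ for $s\le0$, Eq. (11) gives $q\,|\int hw\,ds|^2=0$ almost everywhere. Taking a countable dense set of $h$, we find a radius $r>0$ at which the free wave vanishes for almost all $s\in(-1,0)$.

At this radius the free wave is an $L^2$ function of $s$ with the one-sided spectrum $b(\omega)J_0(\sqrt\omega\,r)$. A nonzero function of this kind cannot vanish on an interval, by the uniqueness theorem for the Hardy space. Thus $b=0$, which contradicts $w(0)\neq0$ and proves (C).

We now construct the front. Fix $v$, and put $a^2=B(1+v)$ and $P_0=9a^2/4$. Take $R\ge B$ and $L\ge1$. Let $\mathcal N$ be the set of continuous functions on $[0,R]\times[-L,L]$ such that
$$
N(r,-L)=0,\qquad N\le1,\qquad 0\le N(r,s')-N(r,s)\le\ell\,(s'-s)\quad\text{for }s'>s .
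$$
The constant $\ell$ is chosen below. We extend each $N$ by zero to $r>R$ and $s<-L$, and by $N(r,L)$ to $s>L$. It is then admissible.

Let $U$ be the propagator of Eq. (2) from $0$ to $L$, and let $\mathcal G=(-\mathcal H(L))_+$. The operator $\mathcal G$ has norm at most one, and its range consists of guided modes of $N(\cdot,L)$. We define $w$ as the solution of Eq. (2) with
$$
w(0)=\theta g+U^{-1}\mathcal G\,Ug,\qquad \theta=(1/2-m)_+ .\tag{12}
$$
The second term is purely guided for $s\ge L$. The first is an auxiliary beam that will disappear from the final solution.

The reason for this choice is that, by Eq. (5), the energy cannot increase with $s$. Consequently
$$
\langle Ug,\mathcal GUg\rangle\ge-\langle Ug,\mathcal H(L)Ug\rangle\ge-\langle g,\mathcal H(0)g\rangle=m-1/4 .
$$
Thus $\langle g,w(0)\rangle\ge1/4$ and $\|w\|\le3/2$, however large $L$ is.

The two terms of $w$ are bounded in $W^2$ at $s=0$ and $s=L$, respectively. By (A) with $\mu=R$, the solution $w$ is bounded in $W^{9/8}$, uniformly in $s$, $L$, $\ell$, and $N$. In particular $|w|\le M$ for some $M=M(R)$, and we set $\ell=a^2M^2/v$. Now define
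$$
\sigma=\sup_{r,\;s\le-L}|w|,\qquad u=\min(a,1/\sigma)\,w,\qquad
\mathcal TN=1-\exp\Big[-\frac1v\int_{-L}^s(|u|^2-1)_+\,ds'\Big].\tag{13}
$$

The map $\mathcal T$ sends the closed convex set $\mathcal N$ into itself. Its image is equicontinuous, because $W^{9/8}$ embeds in a Hölder space. The operators $U$ and $\mathcal G$ depend continuously on $N$ in the uniform norm. Hence so does $w(s)$ in $L^2$, uniformly for $s\le L$. Interpolation with $W^{9/8}$ gives continuity of $w$ in the supremum norm, and so continuity of $\sigma>0$ and of $\mathcal T$. By Schauder's theorem, $\mathcal T$ has a fixed point $N$.

Next we show that the restriction $r\le R$ is inactive for large $R$. At the fixed point, $\|u\|^2\le P_0$ and
$$
N(r,L)\le v^{-1}\int_{-L}^L(|u|^2-1)_+\,ds .
$$
Put $\mu=\mu(L)$ and suppose that $\mu\ge2\sqrt{C_0}P_0/c_0$. Then (B), with $P=P_0$, applies for all $r\ge\mu/2$, and there $\mu/k(r)\le2P_0/c_0$. Using $N\le1$ for smaller $r$, we obtain
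$$
\mu\le\frac\mu2+\frac{Ce^{CP_0}P_0^2}{v\mu}.
$$
In either case $\mu\le\mu_1$, where $\mu_1$ depends on $v$ but not on $R$ or $L$. Now (A) and Eq. (4) give $r|u|^2\le CP_0(1+\mu_1)$. We fix $R$ so large that $|u|<1$ for $r\ge R$. Equation (13) also ensures that $|u|\le1$ for $s\le-L$. Therefore Eqs. (2) and (3) hold exactly, for all $r$ and all $s\le L$.

There are two possibilities at the fixed point. If $a\sigma\ge1$, the intensity reaches the threshold at some $s\le-L$. If $a\sigma<1$, then $u=aw$, and (C) gives $m>1/2$. In that case $\theta=0$, and the threshold is exceeded at some $s<0$.

A free wave in $W^{9/8}$ tends to zero uniformly as $s\to-\infty$. So in both cases there is a first point $s_L<0$ at which $\max_r|u|=1$, and $N=0$ for $s\le s_L$. Moreover, *either $\theta=0$ or $s_L\le-L$*. In words, either the auxiliary beam is absent or it is injected far behind the tip.

We move the origin of $s$ to $s_L$ and let $L\to\infty$. The fields are uniformly bounded in $W^{9/8}$, their $s$ derivatives are bounded in $W^{-1}$, and they decay uniformly in $r$ by Eq. (4). A subsequence therefore converges uniformly on bounded $s$ intervals. The limit $(u,N)$ solves Eqs. (2) and (3) on the whole axis. It has $P\le P_0$ and $\max_r|u(r,0)|=1$, it satisfies (i), and $N=0$ for $s\le0$ and for $r\ge R$.

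The limit also contains no free wave arriving from outside:
$$
\lim_{s\to+\infty}\langle e^{is\nabla^2}\psi,u(s)\rangle=0\qquad\text{for all }\psi\in L^2 .\tag{14}
$$
We check this by Cook's method [11]. It suffices to take $\psi$ whose spatial Fourier transform is smooth and compactly supported away from zero. The norm $\xi(s)$ of $e^{is\nabla^2}\psi$ on the disk $r\le R$ is then integrable.

At finite $L$, consider separately the two parts of $u$ defined by Eq. (12). The overlap of either part with $e^{is\nabla^2}\psi$ has derivative at most $a\xi(s)$ in modulus. For the guided part, the overlap tends to zero as $s\to\infty$. The auxiliary part, if present, is a bounded multiple of $g$ at the shifted point $s=|s_L|\ge L$. Its overlap there tends to zero as $L\to\infty$. Hence the limit obeys
$$
|\langle e^{is\nabla^2}\psi,u(s)\rangle|\le2a\int_s^\infty\xi\,ds' ,
$$
which proves Eq. (14). Since $u\neq0$, the field cannot be a free wave, so $N\not\equiv0$ and (ii) holds.

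It remains to deduce (iii) from Eq. (14). This is not automatic. Potentials that vary slowly in time can support states that are neither free waves nor eigenmodes of the limit [12], and we know no rate of convergence for $N$. In this part of the proof, constants may depend on the solution.

On radial functions, $\mathcal H_\infty$ has finitely many simple negative eigenvalues and a simple absolutely continuous spectrum $[0,\infty)$. Neither $\mathcal H_\infty$ nor $\mathcal H(s)$ has a zero eigenvalue, since $1$ and $\ln r$ are not square integrable at infinity. Put $\delta(s)=\|N_\infty-N(s)\|$. This quantity decreases to zero, so $\mathcal H(s)\to\mathcal H_\infty$ in the norm resolvent sense.

We first exclude positive energies, by separating incoming and outgoing waves as in Ref. [13]. Let $\Phi(r,\omega)$ be the normalized continuum modes of $\mathcal H_\infty$. They are smooth in $\omega>0$, uniformly for $r\le R$. For $\chi\in C_c^\infty(0,\infty)$, put $\gamma_t=\int e^{-i\omega t}\chi(\omega)\Phi\,d\omega$. Then $|\gamma_t|\le C(1+|t|)^{-3}$ for $r\le R$, and
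$$
\int|\langle\gamma_t,f\rangle|^2dt=2\pi\|\chi(\mathcal H_\infty)f\|^2,\qquad
\Big|\frac{d}{dx}\langle\gamma_{t+x},u(s+x)\rangle\Big|\le\frac{C\,\delta(s+x)}{(1+|t+x|)^{3}} .\tag{15}
$$
Because $\|N_\infty\gamma_t\|$ is integrable, $\gamma_t$ approaches a free wave as $t\to+\infty$. By Eq. (14), the overlap $\langle\gamma_{t+x},u(s+x)\rangle$ therefore vanishes as $x\to\infty$. Integrating over $x>0$, we get
$$
\int_{-T}^\infty|\langle\gamma_t,u(s)\rangle|^2dt\le C(1+T)\,\delta(s)^2 .
$$
For $t<-T$ we integrate over $-s<x<0$ instead, and find
$$
|\langle\gamma_t,u(s)\rangle|\le|\langle\gamma_{t-s},u(0)\rangle|+C|t|^{-2}.
$$
The first term on the right tends to zero in $L^2(t<-T)$ as $s\to\infty$. Letting $s\to\infty$ and then $T\to\infty$, we conclude that $\|\chi(\mathcal H_\infty)u(s)\|\to0$. By (i), no power escapes to infinite energy. Thus the unguided power $p(s)=\|u-\Pi u\|^2$ can only concentrate at zero energy.

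Monotonicity excludes this as well. Since $\mathcal H(s)\ge\mathcal H_\infty$, the operator $\mathcal H(s)$ has no more negative eigenvalues than $\mathcal H_\infty$. For large $s$ it therefore has no spectrum in a fixed interval $(-\lambda_0,0)$. We claim that, for all large $s$ and small $\lambda=\kappa^2>0$,
$$
\sup_{r\le R}|(\mathcal H(s)+\lambda)^{-1}f|\le C\kappa^{-1}\|f\| .\tag{16}
$$

The Green function is $\varphi(r_{\min})\vartheta(r_{\max})/\mathcal W$. Here $\varphi$ is the regular solution with $\varphi(0)=1$, $\vartheta$ is the solution equal to $K_0(\kappa r)$ for $r\ge R$, and
$$
\mathcal W=R\,\big[\varphi'(R)K_0(\kappa R)+\kappa\,\varphi(R)K_1(\kappa R)\big].
$$
For $r\le R$ we have $|\varphi|\le C$ and $|\vartheta|\le C(1+|\ln r|)\ln(1/\kappa)$, while $\|\vartheta\|\le C/\kappa$. So Eq. (16) follows once we know that $|\mathcal W|\ge c$.

As $s\to\infty$ and $\lambda\to0$, $\varphi$ and $\varphi'$ converge to $\varphi_\infty$ and $\varphi'_\infty$, where $\varphi_\infty$ is the regular zero-energy solution for $N_\infty$. If $\varphi_\infty'(R)\ne0$, then $|\mathcal W|\to\infty$. If $\varphi_\infty'(R)=0$, then $\varphi_\infty(R)\neq0$. In that case $N-\lambda\le N_\infty$ and Sturm's comparison theorem give $\varphi'(R)/\varphi(R)\ge0$ near the limit. The two terms of $\mathcal W$ then have the same sign, and $|\mathcal W|\ge|\varphi(R)|\,\kappa RK_1(\kappa R)\ge c$. This proves Eq. (16).

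Now consider $G_\lambda(s)=\lambda\langle u,(\mathcal H(s)+\lambda)^{-1}u\rangle$. Equations (5) and (16) give $G_\lambda'\le C\mu'$, with $C$ independent of $\lambda$. Because the unguided power concentrates at zero energy, $G_\lambda(s)=p(s)+O(\lambda)+o(1)$ as $s\to\infty$. Hence, for every large $s_1$,
$$
\limsup_{s\to\infty}p(s)\le G_\lambda(s_1)+C\,[\mu(\infty)-\mu(s_1)]+O(\lambda).
$$
As $\lambda\to0$ we have $G_\lambda(s_1)\to0$, because zero is not an eigenvalue of $\mathcal H(s_1)$. Letting $s_1\to\infty$ afterwards, we obtain $p(s)\to0$. This establishes (iii) and completes the proof of part (a).

We turn to the properties shared by all fronts. Put $c_j(s)=\langle\phi_j,u(s)\rangle$. For $\lambda>1$, the quantity $\langle u,(\mathcal H+\lambda)^{-1}u\rangle$ is bounded, and it is nondecreasing by Eq. (5). By (iii) it equals $\sum_j|c_j|^2/(\lambda-\beta_j)+o(1)$. The $\beta_j$ are distinct, so each $|c_j|^2$ converges to a limit $P_j$, and $\sum_jP_j=P$.

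On a window $0\le t\le T$, the difference $u(s+t)-\sum_jc_j(s)e^{i\beta_jt}\phi_j$ tends to zero in $L^2$ as $s\to\infty$. By (i), it also tends to zero uniformly in $r$. The mean intensity over the window is thus $\sum_jP_j\phi_j^2+O(1/T)+o(1)$. Where $\sum_jP_j\phi_j^2>1$, the total dose is infinite and $N_\infty=1$. This proves part (c), which is the dynamical counterpart of the self-consistency condition imposed on the core in Ref. [5].

To find the minimum power, put $n_*=\sup N_\infty\le1$. For a combination $f$ of guided modes,
$$
-\nabla^2f=(\mathcal H_\infty+n_*/2)f+(N_\infty-n_*/2)f ,
$$
so $\|\nabla^2f\|\le n_*\|f\|$. Equation (4) then gives $|\Pi u|^2\le n_*P/\pi$.

Suppose that $n_*P<\pi$. By (i) and (iii), the intensity is below threshold for all large $s$. There is then a smallest $s_1$ such that $N=N_\infty$ for $s\ge s_1$. The unguided power is constant for $s\ge s_1$, and hence zero. Thus $\max_r|u(r,s_1)|<1$. By continuity the same inequality holds slightly before $s_1$, which contradicts the choice of $s_1$. Therefore $P\ge n_*P\ge\pi$.

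To find the speed limit, put $c_1=\min(1,c_0^2/C_0)$. Since $n_*P\ge\pi$, there is a first point $s_2$ at which
$$
\max\big\{c_1^{-1}P\sup_rN(r,s_2),\ \sqrt P\,\mu(s_2)\big\}=1 .
$$
On $[0,s_2]$, estimate (B) applies at every radius, with $\mu/k(r)\le1/c_0$. It gives $N(r,s_2)\le CP^2/[v(P+r^2)]$. Both entries in the maximum are then at most $CP^2/v$. Hence $v\le CP^2$, which completes part (b).

In the units of Eq. (1), the two bounds of part (b) read
$$
P\ge\frac{\pi I_{\rm th}D}{\nu_s},\qquad v\le C\,\frac{A\,\nu_s}{\Delta n_s}\,\frac{P^2}{D^2I_{\rm th}} .
$$
The ratio $\nu_s/\Delta n_s$ is fixed by the wavelength and the unit of length. The speed limit is therefore set by the threshold and the reaction rate, and does not depend on the saturation level.

In conclusion, we have proved that the threshold model supports unlimited growth of a uniform circular fiber from unexposed resin, at any prescribed speed and with all the light delivered by guided modes. We have also shown that such growth needs a minimum power and obeys a speed limit. The fibers obtained may be multimode and may have a graded index. We have not proved that the fronts are stable, or that a time-independent Gaussian input converges to one of them. The planar geometry is not covered, and at high speeds the least sufficient power is located only between $c\sqrt v$ and $Cv$.

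---

[1] A. S. Kewitsch and A. Yariv, Opt. Lett. **21**, 24 (1996).

[2] T. M. Monro, C. M. de Sterke, and L. Poladian, J. Mod. Opt. **48**, 191 (2001).

[3] S. Shoji and S. Kawata, Appl. Phys. Lett. **75**, 737 (1999).

[4] M. Kagami, T. Yamashita, and H. Ito, Appl. Phys. Lett. **79**, 1079 (2001).

[5] S. Shoji, S. Kawata, A. A. Sukhorukov, and Yu. S. Kivshar, Opt. Lett. **27**, 185 (2002); arXiv:nlin/0108033.

[6] A. W. Snyder, D. J. Mitchell, L. Poladian, and F. Ladouceur, Opt. Lett. **16**, 21 (1991).

[7] T. M. Monro, P. D. Miller, L. Poladian, and C. M. de Sterke, Opt. Lett. **23**, 268 (1998).

[8] L. Poladian, M. Senthilvelan, J. A. Besley, and C. M. de Sterke, Phys. Rev. E **69**, 016608 (2004).

[9] H. Berestycki, B. Nicolaenko, and B. Scheurer, SIAM J. Math. Anal. **16**, 1207 (1985).

[10] T. Kato, Math. Ann. **162**, 258 (1966).

[11] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory* (Academic, New York, 1979).

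[12] D. R. Yafaev, Math. USSR-Sb. **39**, 169 (1981).

[13] V. Enss, Commun. Math. Phys. **61**, 285 (1978).
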